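\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}

\renewcommand\P{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\R{{\mathbb R}}
\newcommand\I{{\mathbb I}}

\begin{document}
\title{Subexponential asymptotics for perpetuities\\
via an equilibrium identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A short proof is given of Korshunov's theorem on the tail of a positive
perpetuity in the subexponential case, under the original assumptions.
Both the lower and the upper bound come from one identity for a single
step of the associated Markov chain. Earlier proofs rest on the
Pakes--Veraverbeke theorem or on its version for perturbed random walks.
Here neither is used, and both follow from the same argument.

60H25, 60J05, 60F10;
perpetuity,
stochastic difference equation,
equilibrium identity,
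subexponentiality,
Pakes--Veraverbeke theorem

\section{Introduction}

Let $(\xi,\eta)$, $(\xi_1,\eta_1)$, $(\xi_2,\eta_2),\ldots$ be
independent identically distributed random vectors with
\begin{equation}\label{cond}
\E\xi=-a\in(-\infty,0),\qquad \eta>0,\qquad \E\log(1+\eta)<\infty;
\end{equation}
any dependence between $\xi$ and $\eta$ is allowed.
With $S_0:=0$ and $S_k:=\xi_1+\ldots+\xi_k$, consider the perpetuities
$$
D_\infty:=\sum_{k=1}^\infty\eta_ke^{S_k},\qquad
\widetilde D_\infty:=\sum_{k=1}^\infty\eta_ke^{S_{k-1}}.
$$
Both take values in $(0,\infty)$ almost surely, because $S_k/k\to-a$ and
$k^{-1}\log(1+\eta_k)\to0$ by the strong law of large numbers.

Under Cram\'er's condition their tails decay like a power, see
Kesten \cite{Kesten} and Goldie \cite{Goldie}. We deal with the case of
heavy-tailed logarithms, in which the tails are slowly varying.
The asymptotics were found by Dyszewski \cite{Dyszewski} under an extra
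moment condition, and by Korshunov \cite[Theorem 1]{K2016} without it.
Our aim is a simpler proof of the latter theorem.

As in \cite{K2016}, we pass to logarithms. Splitting off the first term
of the series shows that $D_\infty$ has the same distribution as
$e^\xi(\eta+D_\infty)$. So $X:=\log D_\infty$, which is independent of
$(\xi,\eta)$, satisfies
\begin{equation}\label{stat}
X+\xi(X)\ =_d\ X,
\end{equation}
where $\xi(y):=\xi+\log(1+\eta e^{-y})$ is the jump of the associated
Markov chain from the state $y\in\R$. Apart from the integrability of
$\xi$ and $\xi(0)$, all we need to know about the jumps is that
\begin{equation}\label{mono}
y+\xi(y)\mbox{ is non-decreasing},\qquad
\xi(y)\mbox{ is non-increasing},\qquad
\lim_{y\to\infty}\xi(y)=\xi.
\end{equation}

By \eqref{stat}, the excess of the chain over a level $x$ has zero mean
increment. From states far above $x$ the excess loses about $a$ per step,
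so the mean loss is about $a\P\{X>x\}$. From typical states it gains about
$\E(\xi(0)-x)^+$. The theorem says that these two quantities are
asymptotically equal, and the proof follows this observation.

Section \ref{sec:subexp} contains the theorem, a comparison with earlier
arguments and the proof. In Section \ref{sec:rw} we note that the same
proof covers maxima of random walks.

\section{Subexponential asymptotics}
\label{sec:subexp}

Write $y^+:=\max(y,0)$, $y^-:=\max(-y,0)$, and
$\overline F(x):=F(x,\infty)$ for a distribution $F$.
Suppose that $\overline F(x)>0$ for all $x$. Then $F$ is
{\it long-tailed} if $\overline F(x+y)/\overline F(x)\to1$ as
$x\to\infty$ for every $y\in\R$. If $F$ lives on $\R^+$, it is
{\it subexponential} if $\overline{F*F}(x)/\overline F(x)\to2$.
We quote just two textbook facts about distributions on $\R^+$,
both of which are also used in \cite{K2016}:
\begin{itemize}
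\item[(S1)] a subexponential distribution is long-tailed
\cite[Lemma 3.2]{FKZ};
\item[(S2)] if $F$ is subexponential and
$\overline G(x)\sim c\overline F(x)$ with $c\in(0,\infty)$,
then $G$ is subexponential \cite[Corollary 3.13]{FKZ}.
\end{itemize}

Let $H$ and $\widetilde H$ be the distributions of the integrable
random variables
$$
\gamma:=\xi(0)=\xi+\log(1+\eta)\qquad\mbox{and}\qquad
\widetilde\gamma:=\max(\xi,\log(1+\eta)).
$$
The {\it integrated tail distribution} $H_I$ on $\R^+$ has tail
$\overline H_I(x):=\min(1,h(x))$, where
$$
h(x):=\int_x^\infty\overline H(y)dy=\E(\gamma-x)^+.
$$
Thus $\overline H_I(x)=h(x)$ for large $x$. Define $\widetilde h$ and
$\widetilde H_I$ from $\widetilde H$ in the same way.

\begin{Theorem}[{\cite[Theorem 1]{K2016}}]\label{thm:main}
Assume \eqref{cond}. If $H_I$ is long-tailed, then
\begin{equation}\label{lower}
\liminf_{x\to\infty}\frac{\P\{D_\infty>x\}}{\overline H_I(\log x)}
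\ \ge\ \frac1a.
\end{equation}
If $H_I$ is subexponential, then
\begin{equation}\label{equiv}
\P\{D_\infty>x\}\ \sim\ \frac1a\overline H_I(\log x)
\quad\mbox{as }x\to\infty.
\end{equation}
Both statements remain true with $\widetilde D_\infty$ and
$\widetilde H_I$ in place of $D_\infty$ and $H_I$.
\end{Theorem}

In \cite{K2016}, and again in \cite{K2020}, the lower bound is obtained
by summing over trajectories with one big jump. For the upper bound the
chain is dominated by a reflected random walk, and the theorem of
Pakes \cite{Pakes} and Veraverbeke \cite{Veraverbeke} is quoted for that
walk. Dyszewski \cite{Dyszewski} quotes instead the theorem of Palmowski
and Zwart \cite{PZ} on perturbed random walks. The Pakes--Veraverbeke
theorem is in turn usually derived from ladder heights.
Zachary's elementary proof \cite{Zachary} replaces them by other renewal
times, and it still needs a geometric sum and Kesten's bound on
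convolution powers. The martingale proof of Denisov and Wachtel \cite{DW}
avoids geometric sums, but requires strong subexponentiality, which is
more restrictive. The proof below involves no trajectories, stopping
times or convolution powers beyond the second.

Some of its ingredients are known. Equilibrium identities for tails of
invariant measures were used by Borovkov and Korshunov, see \cite{BK1996}
and references therein. Steps 1 and 2 adapt to perpetuities the lower
bound for the maximum of a random walk in Foss, Korshunov and Zachary
\cite[Theorem 5.1]{FKZ}. Our contribution is that the same identity also
gives the sharp upper bound. It yields inequality \eqref{renewal}, a
one-sided substitute for the renewal equation behind the
Pollaczek--Khinchine formula, with an explicit distribution in place of
the ladder height. The induction in Step 4 is akin to the usual proof of
Kesten's bound, and comparison with a shifted integrated tail also
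appears in \cite{DW}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\overline\pi(x):=\P\{X>x\}$, so that
$\P\{D_\infty>x\}=\overline\pi(\log x)$. We have to compare
$\overline\pi(x)$ with $h(x)$.

\medskip
{\it Step 1: the identity.} For $x\ge0$ and $y\in\R$, let
$$
\Delta_x(y):=(y+\xi(y)-x)^+-(y-x)^+=
\begin{cases}
(y+\xi(y)-x)^+ &\mbox{if }y\le x,\\
\max(\xi(y),\,x-y) &\mbox{if }y>x.
\end{cases}
$$
By \eqref{mono}, $y+\xi(y)$ lies between $\gamma$ and $\gamma+y$,
and $\xi\le\xi(y)\le\gamma$ for $y\ge0$. Hence
\begin{alignat}{2}
(\gamma-x-y^-)^+\ &\le\ \Delta_x(y)\ \le\ (\gamma-x+y^+)^+
&\qquad&\mbox{if }y\le x,\label{below}\\
\xi\ &\le\ \Delta_x(y)\ \le\ \gamma^+
&&\mbox{if }y>x.\label{above}
\end{alignat}
In particular, $|\Delta_x(X)|\le|\xi|+|\gamma|$ is integrable.
By \eqref{stat}, $\Delta_x(X)=V-W$, where $V:=(X+\xi(X)-x)^+$ and
$W:=(X-x)^+$ have the same distribution. The difference
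$\min(V,n)-\min(W,n)$ has mean zero and modulus at most $|V-W|$.
Letting $n\to\infty$, we get by dominated convergence
\begin{equation}\label{identity}
\E\Delta_x(X)=0\quad\mbox{for all }x\ge0.
\end{equation}

{\it Step 2: the lower bound.} Insert the left-hand inequalities of
\eqref{below} and \eqref{above} into \eqref{identity}. Since $X$ is
independent of the jumps, we obtain
$$
a\overline\pi(x)\ \ge\ \E\{h(x+X^-);\ X\le x\}.
$$
If $H_I$ is long-tailed, then $\I\{X\le x\}h(x+X^-)/h(x)\to1$ almost
surely as $x\to\infty$, and Fatou's lemma gives \eqref{lower}.

\medskip
{\it Step 3: a renewal inequality.} Now let $H_I$ be subexponential.
Put $\mu:=h(0)=\E\gamma^+>0$, and let $U\ge0$ be independent of $X$,
with distribution $G$ given by $\overline G(x):=h(x)/\mu$ for $x\ge0$.
By (S2) and (S1), $G$ is subexponential and long-tailed.

For $L>0$ set $b:=-\E\max(\xi(L),-L)$. This maximum lies between $\xi$
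and $\gamma^+$ and tends to $\xi$ as $L\to\infty$, so $b\to a$.
Fix $L$ so large that $b>0$. If $y>x+L$, then
$\Delta_x(y)\le\max(\xi(L),-L)$, and so $\E\Delta_x(y)\le-b$.
As $\overline G=1$ on $(-\infty,0]$, this and the right-hand inequalities
of \eqref{below} and \eqref{above} give
$$
\E\Delta_x(y)\ \le\ \mu\overline G(x-y^+)-(\mu+b)\I\{y>x+L\}
\quad\mbox{for all }y\in\R.
$$
Integrate with respect to the distribution of $X$ and use
\eqref{identity}. With $p:=\mu/(\mu+b)$, the result is
\begin{equation}\label{renewal}
\overline\pi(x+L)\ \le\ p\,\P\{X^++U>x\}\quad\mbox{for all }x\ge0.
\end{equation}

{\it Step 4: the upper bound.} Fix $K>\mu/b$; equivalently, $p(1+K)<K$.
Since
$$
\int_0^x\overline G(x-u)G(du)\ =\ \overline{G*G}(x)-\overline G(x)
\ \sim\ \overline G(x)\ \sim\ \overline G(x+L),
$$
there is an $A\ge0$ such that
\begin{equation}\label{super}
p\Bigl(\overline G(x)+K\int_0^x\overline G(x-u)G(du)\Bigr)
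\ \le\ K\overline G(x+L)\quad\mbox{for all }x\ge A.
\end{equation}
Choose $B\ge0$ with $\overline\pi(B)\le K\overline G(A+L)$.
We claim that
\begin{equation}\label{claim}
\overline\pi(t+B)\ \le\ K\overline G(t)\quad\mbox{for all }t\ge0.
\end{equation}
On $[0,A+L]$ this holds by monotonicity. Suppose that it holds on $[0,x]$
for some $x\ge A$. Apply \eqref{renewal} at the point $x+B$ and split
according to whether $U>x$ or $U\le x$:
$$
\overline\pi(x+L+B)\ \le\
p\Bigl(\overline G(x)+\int_0^x\overline\pi(x-u+B)G(du)\Bigr)
\ \le\ K\overline G(x+L),
$$
where the last inequality follows from the supposition and \eqref{super}.
So \eqref{claim} holds at $t=x+L$. It therefore extends from $[0,A+nL]$
to $[0,A+(n+1)L]$ for each $n\ge1$, which proves the claim.

Since $G$ is long-tailed, \eqref{claim} gives
$\limsup_{x\to\infty}\overline\pi(x)/h(x)\le K/\mu$.
Letting $K\downarrow\mu/b$ and then $L\to\infty$, we see that this upper
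limit is at most $1/a$. Together with \eqref{lower}, which applies by
(S1), this is \eqref{equiv}.

\medskip
{\it Step 5: the second perpetuity.} As observed in \cite{K2016},
$\widetilde D_\infty$ is the perpetuity $D_\infty$ built from the vector
$(\xi,\eta e^{-\xi})$. For the rest of the proof, let $\gamma$, $h$ and
$H_I$ refer to this vector, so that $\gamma=\log(e^\xi+\eta)$.
Both $e^{\gamma^+}=\max(1,e^\xi+\eta)$ and
$e^{\widetilde\gamma}=\max(e^\xi,1+\eta)$ lie between
$\max(1,e^\xi,\eta)$ and twice that number. Thus
$|\gamma^+-\widetilde\gamma|\le\log2$. It follows that
$\E\log(1+\eta e^{-\xi})=\E(\gamma-\xi)<\infty$, so the new vector
satisfies \eqref{cond}, and that
$$
\widetilde h(x+\log2)\ \le\ h(x)\ \le\ \widetilde h(x-\log2)
\quad\mbox{for }x\ge\log 2.
$$
If $\widetilde H_I$ is long-tailed, then $h(x)\sim\widetilde h(x)$ and
$H_I$ is long-tailed. If $\widetilde H_I$ is subexponential, then so is
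$H_I$, by (S1) and (S2). The statements for $\widetilde D_\infty$ now
follow from \eqref{lower} and \eqref{equiv}.
\end{proof}

\section{Maxima of random walks}
\label{sec:rw}

The results on which the earlier proofs of Theorem \ref{thm:main} depend
come at no extra cost. Let $(\xi_k,\theta_k)$, $k\ge1$, be independent
copies of a random vector $(\xi,\theta)$ in $\R^2$, and put
$M:=\sup_{n\ge0}(S_n+\theta_{n+1})$. In this section $H$ stands for the
distribution of $\max(\xi,\theta)$.

\begin{Theorem}[\cite{PZ}]\label{thm:rw}
Let $\E\xi=-a\in(-\infty,0)$ and $\E\theta^+<\infty$. If $H_I$ is
subexponential, then $\P\{M>x\}\sim\overline H_I(x)/a$ as $x\to\infty$.
\end{Theorem}

This is the theorem of Palmowski and Zwart in the form used in
\cite{Dyszewski}. For $\theta=0$ it is the Pakes--Veraverbeke theorem
used in \cite{K2016}.

\begin{proof}
The supremum is finite, since $S_n/n\to-a$ and $\theta_n^+/n\to0$ almost
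surely. Also $M=\max(\theta_1,\xi_1+M')$, where $M'$ is a copy of $M$
independent of $(\xi_1,\theta_1)$. So \eqref{stat} holds for $X:=M$, taken
independent of $(\xi,\theta)$, and $\xi(y):=\max(\xi,\theta-y)$.
These jumps satisfy \eqref{mono}, and $\gamma:=\xi(0)=\max(\xi,\theta)$
is integrable. Steps 1--4 use nothing else.
\end{proof}

\end{document}
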